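\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{PropositionA}{Proposition A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\title[Automatic continuity for graph products]{An elementary proof of automatic continuity for homomorphisms to graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kramer and Varghese proved that a discontinuous homomorphism from a locally compact group to a discrete, finite dimensional graph product has its image in a conjugate of the subgroup spanned by a nonempty clique and its link. We give a short proof which needs neither the structure theory of locally compact groups nor CAT$(0)$ cube complexes. It consists in running Dudley's argument for free groups with iterated commutators in place of powers.

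The proof applies to all graphs, and also to completely metrizable groups. In particular it yields the theorems of Morris--Nickolas and of Slutsky on free products.
\end{abstract}

\maketitle

\section{Introduction}
This note is concerned with the following question.
\begin{quote}
{\em How much does one need to know about a locally compact group in order to control its discontinuous homomorphisms to a graph product?}
\end{quote}
For free groups very little is needed: Dudley \cite{Dudley} ruled out such homomorphisms by a direct argument with word lengths. For free products, Morris and Nickolas \cite{Morris} showed that a discontinuous homomorphism maps into a conjugate of a factor. Their proof uses the structure theory of locally compact groups. So does the work of Kramer and Varghese \cite{KV}, who extended the result to finite dimensional graph products. Our aim is to prove their theorem by Dudley's elementary method.

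Let $\Gamma=(V,E)$ be a simplicial graph, possibly infinite, with a group $G_v$ attached to each vertex $v$. The \emph{graph product} $G_\Gamma$ is the largest quotient of the free product of the $G_v$ in which $G_v$ and $G_w$ commute whenever $\{v,w\}\in E$. For $S\subseteq V$ we write $G_S$ for the subgroup generated by the $G_v$ with $v\in S$, and $r_S:G_\Gamma\to G_S$ for the retraction which kills the other vertex groups. The \emph{link} $\lk(S)$ consists of the vertices adjacent to every member of $S$. We omit the braces if $S=\{v\}$. A \emph{clique} is a set of pairwise adjacent vertices, and $\Gamma$ is \emph{finite dimensional} if its cliques have bounded finite size.

Locally compact groups are Hausdorff. An \emph{abstract} homomorphism or action is one for which no continuity is assumed. Free groups and graph products carry the discrete topology, so a homomorphism to such a group is continuous precisely when its kernel is open.

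The main step is a statement about trees.

\begin{PropositionA}
Let a locally compact group $L$ act abstractly and without inversions on a tree. If some discontinuous homomorphism $\rho$ from $L$ to a discrete group is trivial on all edge stabilizers, then $L$ fixes a vertex.
\end{PropositionA}

From it we deduce our main result.

\begin{TheoremB}
Let $L$ be a locally compact group, let $G_\Gamma$ be any graph product, and let $\varphi:L\to G_\Gamma$ be an abstract homomorphism.
\begin{enumerate}
\item If $r_v\circ\varphi$ is discontinuous for a vertex $v$, then $\varphi$ maps $L$ into a conjugate of $G_{\{v\}\cup\lk(v)}$.
\item If $r_v\circ\varphi$ is continuous for all vertices $v$, then so is $\varphi$.
\end{enumerate}
In particular, a discontinuous $\varphi$ maps $L$ into a conjugate of $G_{S\cup\lk(S)}$ for some nonempty clique $S$.
\end{TheoremB}

For finite dimensional $\Gamma$, part (ii) and the last sentence together are \cite[Theorem B]{KV}. It is noted there, with credit to the referee, that (ii) holds for all graphs by the proof of \cite[Theorem 3.3]{Conner}. The independent results of \cite{KV} on groups with restricted torsion and abelian subgroups are not treated here.

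Kramer and Varghese begin by proving the following result \cite[Proposition A]{KV}. We do not use it, but it drops out of our argument. Recall that $L$ is \emph{almost connected} if it is compact modulo its identity component.

\begin{CorollaryC}
If $L$ is an almost connected locally compact group and $\Gamma$ is finite dimensional, then every abstract homomorphism $\varphi:L\to G_\Gamma$ maps $L$ into a conjugate of $G_S$ for some clique $S$.
\end{CorollaryC}

The proof in \cite{KV} combines the theorems of Iwasawa and van Dantzig with Davis' CAT$(0)$ realization of buildings, fixed point theorems of Caprace, Sageev and Bruhat--Tits, and the results of Antol\'in and Minasyan \cite{Antolin} on parabolic closures and normalizers. None of these is used below, nor is the normal form theorem for graph products. We quote only Baire's category theorem and two textbook facts from Bass--Serre theory. Dudley's theorem is reproved along the way.

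The closest predecessors of Proposition A are due to Alperin \cite{Alperin}, who showed with structure theory that the amalgamated subgroup is open in any nontrivial splitting of a locally compact group as an amalgam, and to M\"oller and Varghese \cite{Moeller}, who studied abstract actions on trees and CAT$(0)$ spaces. Dudley's method was adapted to completely metrizable groups acting on trees by Rosendal \cite{Rosendal}, to free products by Slutsky \cite{Slutsky}, and to acylindrical actions by Bogopolski and Corson \cite{Bogopolski}. The obstacle to such adaptations is that the powers of an element with a fixed vertex do not grow in length. In \cite{Slutsky} this leads to a detailed analysis of cancellation. We avoid the obstacle by observing that if $a$ fixes exactly one vertex of a tree, then the map $x\mapsto xax^{-1}a^{-1}$ doubles the displacement of that vertex for \emph{every} $x$. To our knowledge, the use of this map in Dudley's argument is new.

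\section{Graph products}
In this section we recall how graph products act on trees. The following facts are \cite[I.4.1, Theorem 7]{Serre} and \cite[I.5.4, Corollary 1 of Theorem 13]{Serre}.

\begin{proposition}\label{BassSerre}
\leavevmode
\begin{enumerate}
\item An amalgam $A*_CB$ acts without inversions on a tree whose vertex stabilizers are the conjugates of $A$ and of $B$, and whose edge stabilizers are the conjugates of $C$.
\item If a group $H$ acts without inversions on a tree, then the subgroup $R$ generated by the vertex stabilizers is normal, and $H/R$ is free. In particular, $H$ is free if all vertex stabilizers are trivial.
\end{enumerate}
\end{proposition}

\subsection{The tree of a vertex}
Let $S\subseteq V$. Killing the vertex groups outside $S$ maps $G_\Gamma$ onto the graph product over the subgraph induced on $S$, and this map is left inverse to the natural map in the other direction. Thus $G_S$ is the graph product over that subgraph, and $r_S$ is well defined. Viewed as endomorphisms of $G_\Gamma$, the retractions satisfy $r_S\circ r_{S'}=r_{S\cap S'}$.

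For $v\in V$ put $\st(v)=\{v\}\cup\lk(v)$. Every edge of $\Gamma$ lies in $\st(v)$ or in $V-v$, and these two sets meet in $\lk(v)$. Comparing presentations, we get the well-known decompositions \cite{Green,Antolin}
\[
G_\Gamma=G_{\st(v)}*_{G_{\lk(v)}}G_{V-v}
\qquad\text{and}\qquad
G_{\st(v)}=G_v\times G_{\lk(v)}.
\]
Let $T_v$ denote the tree of this amalgam.

\begin{lemma}\label{free}
The group $N_v=\ker(r_v)\cap\ker(r_{V-v})$ is free.
\end{lemma}
\begin{proof}
It is normal, and it meets $G_v\times G_{\lk(v)}$ and $G_{V-v}$ trivially. So it acts on $T_v$ with trivial vertex stabilizers, and Proposition~\ref{BassSerre}(ii) applies.
\end{proof}

\section{Length functions}
A \emph{length function} on a group $L$ is a map $\ell:L\to\{0,1,2,\ldots\}$ with
\[
\ell(1)=0,\qquad \ell(x^{-1})=\ell(x),\qquad \ell(xy)\leq\ell(x)+\ell(y)
\]
for all $x,y\in L$. Then $\ell^{-1}(0)$ is a subgroup. The next lemma is Dudley's argument \cite{Dudley}, see also \cite{Conner}, with an arbitrary continuous map in the role of a power map.

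\begin{lemma}\label{main}
Let $\ell$ be a length function on a locally compact group $L$, and put $H=\ell^{-1}(0)$. Suppose that there is a continuous map $f:L\to L$ with
\[
f(1)=1,\qquad f(H)\subseteq H,\qquad \ell(f(x))>\ell(x)\ \text{ for all }x\notin H.
\]
Then $H$ is open.
\end{lemma}
\begin{proof}
For $b\notin H$ define $w_b(x)=b\cdot f^k(x)$, where $k=\ell(b)+1$ and $f^k$ is the $k$-th iterate of $f$. The map $w_b:L\to L$ is continuous, $w_b(1)=b$, and
\begin{equation}\label{grow}
\ell(w_b(x))>\ell(x)\quad\text{for all }x\in L.
\end{equation}
Indeed, if $x\in H$, then $w_b(x)\in bH$ has positive length. If $x\notin H$, then $\ell(w_b(x))\geq\ell(f^k(x))-\ell(b)\geq\ell(x)+k-\ell(b)$.

Suppose that the subgroup $H$ is not open, so that it contains no neighborhood of $1$. Let $K_0$ be a compact neighborhood of $1$. Given $K_{n-1}$, choose $b_n\notin H$ in its interior, and then a compact neighborhood $K_n$ of $1$ with $w_{b_n}(K_n)\subseteq K_{n-1}$. The nonempty compact sets
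\[
C_n=(w_{b_1}\circ\cdots\circ w_{b_n})(K_n)
\]
decrease, and so they have a common point $c$. By \eqref{grow} we have $\ell\geq n$ on $C_n$. Hence $\ell(c)\geq n$ for all $n$, which is absurd.
\end{proof}

We apply the lemma first to squares and then to commutators.

\begin{corollary}[Dudley]\label{squares}
An abstract homomorphism $\psi$ from a locally compact group to a free group has open kernel.
\end{corollary}
\begin{proof}
Let $\ell(x)$ be the length of the reduced word $\psi(x)$, and let $f(x)=x^2$. A nontrivial reduced word has the form $ucu^{-1}$ with $c\neq1$ cyclically reduced, and its square is the longer reduced word $uc^2u^{-1}$. So Lemma~\ref{main} applies.
\end{proof}

\begin{corollary}\label{commutators}
Let a locally compact group $L$ act abstractly on a tree. If some $a\in L$ fixes a vertex $o$ and no other vertex, then the stabilizer $L_o$ is open.
\end{corollary}
\begin{proof}
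Let $d$ be the path metric. For a vertex $p\neq o$, the segments $[o,p]$ and $a[o,p]=[o,ap]$ begin with different edges, since $a$ fixes no neighbor of $o$. Hence $d(p,ap)=2d(p,o)$ for all vertices $p$. Put $\ell(x)=d(o,xo)$ and $f(x)=xax^{-1}a^{-1}$. Then
\[
\ell(f(x))=d(o,xax^{-1}o)=d(x^{-1}o,ax^{-1}o)=2d(x^{-1}o,o)=2\ell(x)
\]
for all $x\in L$. By Lemma~\ref{main}, the group $L_o=\ell^{-1}(0)$ is open.
\end{proof}

\section{The proofs of Proposition A and Theorem B}

\begin{PropositionA}
Let a locally compact group $L$ act abstractly and without inversions on a tree. If some discontinuous homomorphism $\rho$ from $L$ to a discrete group is trivial on all edge stabilizers, then $L$ fixes a vertex.
\end{PropositionA}
\begin{proof}
The subgroup $R$ generated by the vertex stabilizers is open, by Proposition~\ref{BassSerre}(ii) and Corollary~\ref{squares}. Since $\ker(\rho)$ is not open, it does not contain $R$. So some element $a$ with $\rho(a)\neq1$ fixes a vertex $o$. This element fixes no edge, and therefore no second vertex. By Corollary~\ref{commutators}, the group $L_o$ is open.

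If $go\neq o$ for some $g\in L$, then the open subgroup $L_o\cap gL_og^{-1}$ fixes the edges of $[o,go]$ and so lies in $\ker(\rho)$. This is impossible, and thus $L$ fixes $o$.
\end{proof}

From now on we abbreviate $\varphi_S=r_S\circ\varphi$ for $S\subseteq V$.

\begin{TheoremB}
Let $L$ be a locally compact group, let $G_\Gamma$ be any graph product, and let $\varphi:L\to G_\Gamma$ be an abstract homomorphism.
\begin{enumerate}
\item If $r_v\circ\varphi$ is discontinuous for a vertex $v$, then $\varphi$ maps $L$ into a conjugate of $G_{\{v\}\cup\lk(v)}$.
\item If $r_v\circ\varphi$ is continuous for all vertices $v$, then so is $\varphi$.
\end{enumerate}
In particular, a discontinuous $\varphi$ maps $L$ into a conjugate of $G_{S\cup\lk(S)}$ for some nonempty clique $S$.
\end{TheoremB}
\begin{proof}
(i) Let $L$ act on $T_v$ through $\varphi$. The retraction $r_v$ kills all conjugates of $G_{\lk(v)}$, so $\varphi_v$ is trivial on all edge stabilizers. By Proposition A, the group $\varphi(L)$ lies in a conjugate of $G_{\st(v)}$ or of $G_{V-v}$. The second case is excluded, since $\varphi_v$ would then be trivial.

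\smallskip
(ii) We proceed in two steps. The second is needed only for infinite graphs.

\smallskip\noindent\emph{Step 1: $\varphi_F$ is continuous for every finite set $F\subseteq V$.}

This is clear for $F=\emptyset$. Otherwise pick $v\in F$. By hypothesis and by induction on the size of $F$, the subgroup $O=\ker(\varphi_v)\cap\ker(\varphi_{F-v})$ is open, and hence locally compact. Since $r_v\circ\varphi_F=\varphi_v$ and $r_{V-v}\circ\varphi_F=\varphi_{F-v}$, the map $\varphi_F$ sends $O$ into the free group $N_v$ of Lemma~\ref{free}. By Corollary~\ref{squares}, the subgroup $O\cap\ker(\varphi_F)$ is open. So $\varphi_F$ is continuous.

\smallskip\noindent\emph{Step 2: $\varphi$ is continuous.}

For $g\in G_\Gamma$ let $|g|$ be the least number of elements of vertex groups whose product is $g$. Applying $r_F$ to a shortest such product either deletes a factor or changes nothing. Hence
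\begin{equation}\label{retract}
|r_F(g)|<|g|\quad\text{or}\quad r_F(g)=g.
\end{equation}
For each $g$ the second case occurs for some finite $F$. Therefore
\[
\{x\in L: |\varphi(x)|\leq n\}=\bigcap_{F\text{ finite}}\{x\in L:|\varphi_F(x)|\leq n\}
\]
for $n=0,1,2,\ldots$. These sets cover $L$, and they are closed by Step 1. By Baire's theorem one of them contains a nonempty open set $U$. Choose $x\in U$ with $|\varphi(x)|$ maximal, and a finite set $F$ with $\varphi(x)\in G_F$. Every $y$ in the open neighborhood $U\cap x\ker(\varphi_F)$ of $x$ satisfies
\[
|\varphi(y)|\leq|\varphi(x)|=|\varphi_F(y)|,
\]
so $\varphi(y)=\varphi_F(y)=\varphi(x)$ by \eqref{retract}. Thus $\varphi$ is constant near $x$, and its kernel is open.

\smallskip
The last assertion follows from (i) and (ii), with $S=\{v\}$.
\end{proof}

\section{The proof of Corollary C}

\begin{CorollaryC}
If $L$ is an almost connected locally compact group and $\Gamma$ is finite dimensional, then every abstract homomorphism $\varphi:L\to G_\Gamma$ maps $L$ into a conjugate of $G_S$ for some clique $S$.
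\end{CorollaryC}
\begin{proof}
Open subgroups of $L$ contain the identity component and therefore have finite index. By Corollary~\ref{squares}, all abstract homomorphisms from $L$ to free groups are trivial. We argue by induction on the largest size of a clique. The empty graph falls under Case 1.

\smallskip\noindent\emph{Case 1: All $\varphi_v$ are trivial.}

If $v\in F$ and $\varphi_{F-v}$ is trivial, then $\varphi_F$ maps $L$ into the free group $N_v$, and so it is trivial too. Hence $\varphi_F$ is trivial for all finite $F$. Then $\varphi$ is trivial, and we take $S=\emptyset$.

\smallskip\noindent\emph{Case 2: Some $\varphi_v$ is nontrivial.}

By Proposition~\ref{BassSerre}(ii), the vertex stabilizers of the action on $T_v$ generate $L$. So some element $a$ with $\varphi_v(a)\neq1$ fixes a vertex $o$, and as before it fixes no other. By Corollary~\ref{commutators} the group $L_o$ is open, so the orbit of $o$ spans a finite subtree. The center of this subtree is invariant and there are no inversions, so $L$ fixes a vertex. As in the proof of Theorem B(i), we may assume after conjugation that $\varphi(L)\subseteq G_v\times G_{\lk(v)}$.

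The largest clique in $\lk(v)$ is smaller than the largest clique in $\Gamma$. By induction, $\varphi_{\lk(v)}(L)\subseteq hG_Sh^{-1}$ for some $h\in G_{\lk(v)}$ and some clique $S\subseteq\lk(v)$. Then $S\cup\{v\}$ is a clique and $\varphi(L)\subseteq hG_{S\cup\{v\}}h^{-1}$.
\end{proof}

\section{Some remarks on completely metrizable groups}
Since no structure theory was used, completeness can take the place of local compactness, as it does in \cite{Dudley}.

\begin{proposition}\label{metrizable}
Proposition A and Theorem B also hold for completely metrizable groups $L$.
\end{proposition}
\begin{proof}
Baire's theorem holds for $L$, and open subgroups of $L$ are closed and hence completely metrizable. So only the second paragraph of the proof of Lemma~\ref{main} has to be replaced.

Let $\delta$ be a complete compatible metric, and suppose that $H$ is not open. We choose $b_1,b_2,\ldots\notin H$ recursively and put $x_{m,n}=(w_{b_m}\circ\cdots\circ w_{b_n})(1)$ for $m\leq n$. Since $x_{m,n+1}=(w_{b_m}\circ\cdots\circ w_{b_n})(b_{n+1})$, we can take $b_{n+1}$ so close to $1$ that $\delta(x_{m,n},x_{m,n+1})<2^{-n}$ for all $m\leq n$. Then the limits $x_m=\lim_n x_{m,n}$ exist and satisfy $x_m=w_{b_m}(x_{m+1})$. By \eqref{grow} we obtain an infinite descent $\ell(x_1)>\ell(x_2)>\cdots$, a contradiction.
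\end{proof}

If $\Gamma$ has no edges, then all links of vertices are empty. In this case Theorem B gives the theorem of Morris and Nickolas \cite{Morris}, and Proposition~\ref{metrizable} gives the main theorem of Slutsky \cite{Slutsky}.

\end{document}
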